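\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
{\large Globally Optimal Fairing of Discrete Curves\\ by Integrable Discrete Euler's Elasticae}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the least-squares fairing of a discrete planar curve by the integrable discrete Euler's
elastica, so far treated by local optimization, can be solved to global optimality in polynomial time.
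We first rewrite the discrete elastica of Bobenko and Suris in two forms suited to computation. We then
present the exact algorithm, and a second algorithm for $N$ arbitrary points in the plane or in space,
which comes within a factor $1+\varepsilon$ of the best elastica of bounded length, curvature and force
in $N\log^{O(1)}(1/\varepsilon)$ operations. As an application, we recover an elastica from noisy
measurements at the optimal rate.
\end{abstract}

\section{Introduction}
Euler's elastica describes a thin inextensible rod in equilibrium, and fitting it to a given curve is a
basic task in architecture and manufacturing. Brander, Gravesen and N{\o}rbjerg \cite{BGN} approached
this non-convex problem by computing an initial guess from the curvature of the input and passing it to
a local optimizer. Graiff Zurita, Kajiwara and Suzuki \cite{GKS} (see also \cite{GK}) developed the
corresponding method for the integrable discrete elastica of Bobenko and Suris \cite{BS}, and applied it
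to scanned roof tiles. Recently Brander, Gravesen and Isern \cite{BGI} treated smooth space curves in
the same way, and showed that their initial parameters are stable under $H^3$ perturbations away from
degenerate cases. To our knowledge, no bound on the fitting error of these methods is known, either for
the initial guess or for the final curve.

In this work we give fairing algorithms with such guarantees. The optimization problem of \cite{GKS} is
solved exactly in polynomial time, for all rational data and with no restriction on the elastica
(Theorem \ref{thm:exact}). The reason is integrability, which keeps the degree of the objective
polynomial in the number $N$ of vertices. Much faster algorithms exist if we compete only with elasticae
of bounded length, curvature and force. One constrained linear least-squares problem gives, in $O(N)$
operations, an initial guess whose error is within a constant factor of the optimum
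(Theorem \ref{thm:guess}). The factor can be lowered to $1+\varepsilon$ in
$N\log^{O(1)}(1/\varepsilon)$ operations (Theorem \ref{thm:scheme}). These two results hold in the plane
and in space. They assume nothing about the data, and their constants remain bounded as $N\to\infty$ and
as the elastica degenerates to a circle or a line. The results are theoretical, and we report no
numerical experiments.

Section \ref{sec:elastica} recalls the discrete elastica and derives the two descriptions that we need.
Section \ref{sec:approx} contains the algorithms with their proofs. In Section \ref{sec:application} we
apply them to two issues that arise for scanned curves: measurement noise, and the choice of a point at
which to divide the curve.

\section{Integrable discrete Euler's elastica}\label{sec:elastica}
\subsection{Basic framework}
Let $N\ge5$ and $\delta=1/N$. For a sequence of vectors $a=(a_0,\dots,a_{N-1})$ we write
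\begin{gather*}
\norm{a}^2=\delta\sum_{n}|a_n|^2,\qquad \bar a=\delta\sum_n a_n,\qquad a_{n+1/2}=\frac{a_n+a_{n+1}}2,\\
Da_n=\frac{a_{n+1}-a_n}{\delta},\qquad D_ca_n=\frac{Da_n+Da_{n-1}}{2},\qquad
D^2a_n=\frac{Da_n-Da_{n-1}}{\delta}.
\end{gather*}
We often use $\delta\sum_n|a_n|\le\norm a$. For matrices, $|\cdot|$ is the operator norm.

Identify $\R^2$ with $\CC$. A \emph{discrete planar curve} with segment length $h>0$ is a sequence
$\gamma$ such that $T_n=(\gamma_{n+1}-\gamma_n)/h$ are unit vectors with $T_n\ne-T_{n-1}$. If
$K_n\in(-\pi,\pi)$ is the turning angle at $\gamma_n$, the discrete curvature is $\kappa_n=2x_n/h$,
where $x_n=\tan(K_n/2)$. Thus
\begin{equation}\label{eqn:frenet}
T_n=\frac{1+ix_n}{1-ix_n}\,T_{n-1},\qquad n=1,\dots,N-2.
\end{equation}
The curve is a \emph{discrete elastica} if, for some $\alpha\in\R$, it satisfies the McMillan equation
\begin{equation}\label{eqn:mcmillan}
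x_{n+1}+x_{n-1}=\frac{\alpha x_n}{1+x_n^2},\qquad n=2,\dots,N-3.
\end{equation}
This is the Euler--Lagrange equation of the energy $\sum_n\log(1+x_n^2)$ with fixed end edges
\cite{BS,GKS}, and it has the first integral
\begin{equation}\label{eqn:integral}
I=x_n^2+x_{n+1}^2-\alpha x_nx_{n+1}+x_n^2x_{n+1}^2 .
\end{equation}
The set $\cE$ of discrete elasticae contains the $\mathrm{dn}$ and $\mathrm{cn}$ families used in
\cite{GKS}, as well as circular arcs and straight segments. We also include the constant sequences.
They are limits of elasticae, so this changes no infimum below.

\subsection{Discrete Euler's elastica in terms of the position vector}
The following characterization is known. One implication is in \cite{GKS}, and the equivalence belongs
to the theory of the directrix in \cite{HSS}. We include a short proof for finite segments.

\begin{prop}\label{prop:affine}
A discrete planar curve is a discrete elastica if and only if $\kappa_n$ is an affine function of
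$\gamma_n$ for $n=1,\dots,N-2$.
\end{prop}
\begin{proof}
The curvature is affine exactly when there is $c\in\CC$ with $x_{n+1}-x_n=\im(c/T_n)$ for
$n=1,\dots,N-3$. Put $W_n=(1-ix_n)(1+ix_{n+1})-\alpha/2$, so that $\im W_n=x_{n+1}-x_n$. Equation
\eqref{eqn:frenet} gives
\begin{equation}\label{eqn:W}
T_nW_n-T_{n-1}W_{n-1}=T_n(x_n+i)E_n,\qquad E_n=x_{n+1}+x_{n-1}-\frac{\alpha x_n}{1+x_n^2}.
\end{equation}
For an elastica, $T_nW_n$ is therefore a constant $c$, and the curvature is affine. Conversely, if the
curvature is affine, then $Z_n=W_n-c/T_n$ is real, and we choose $\alpha$ so that $Z_1=0$. If
$Z_{n-1}=0$, equation \eqref{eqn:W} reads $Z_n=(x_n+i)E_n$. Its imaginary part gives $E_n=0$, and hence
$Z_n=0$. By induction we obtain \eqref{eqn:mcmillan}.
\end{proof}

Equation \eqref{eqn:frenet} is equivalent to $D^2\gamma_n=iNh\kappa_nD_c\gamma_n$. Hence the discrete
elasticae are the solutions of
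\begin{equation}\label{eqn:boris}
D^2\gamma_n=B(\gamma_n)D_c\gamma_n,\qquad n=1,\dots,N-2,
\end{equation}
where the affine matrix field $B$ is of the first of the following two types:
\begin{equation}\label{eqn:field}
\begin{aligned}
&\text{in }\R^2: && B(a)v=(A+\langle b,a\rangle)Jv, && A\in\R,\ b\in\R^2,\\
&\text{in }\R^3: && B(a)v=(A+b\times a)\times v, && A,b\in\R^3 .
\end{aligned}
\end{equation}
Here $J$ is the rotation by $\pi/2$. In both cases $B(a)$ is skew-symmetric, and \eqref{eqn:boris} is
the explicit recursion
\begin{equation}\label{eqn:cayley}
D\gamma_n=\Big(\Id-\frac\delta2B(\gamma_n)\Big)^{-1}\Big(\Id+\frac\delta2B(\gamma_n)\Big)D\gamma_{n-1}.
\end{equation}
The matrix product in \eqref{eqn:cayley} is a rotation without the eigenvalue $-1$. Every choice of
$\gamma_0,\gamma_1,B$ thus yields a curve of constant speed $|D\gamma_n|=Nh$. We take \eqref{eqn:boris}
as the definition of a discrete elastica in $\R^3$.

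Put $|B|^2=|A|^2+|b|^2$, and let $\dot B(a)=B(a)-B(0)$ be the linear part of $B$. Then
\begin{equation}\label{eqn:Bbound}
|\dot B(a)|\le|B||a|,\qquad |B(a)|\le\tfrac{\sqrt5}{2}|B|\quad\text{if }|a|\le\tfrac12 .
\end{equation}
These bounds also hold for complex $A,b,a$, with the products in \eqref{eqn:field} extended bilinearly.

For $M\ge1$, let $\cE_M$ be the set of all translates of the solutions of \eqref{eqn:boris} with
\begin{equation}\label{eqn:class}
\bar\gamma=0,\qquad |D\gamma_n|\le1,\qquad |B|\le M .
\end{equation}
The first two conditions imply $|\gamma_n|\le\delta^2\sum_j|n-j|\le\frac12$.

\begin{rem}\hfill
\begin{enumerate}
\item The condition $|D\gamma_n|\le1$ says that an upper bound for $Nh$ has been taken as the unit of
length. In the plane, the slope of the affine function in Proposition \ref{prop:affine} represents the
force acting on the rod. If $Nh\le1$, $|\kappa_n|\le M/2$ and this slope is at most $M/4$, then the
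elastica belongs to $\cE_M$. So $M$ need not grow when the mesh is refined.
\item In $\R^3$, put $m_n=(A+b\times\gamma_n)/(Nh)$. Then $m_{n+1}-m_n=\delta\,b\times T_n$ and
$T_n-T_{n-1}=\frac h2m_n\times(T_n+T_{n-1})$. These are the equations of the discrete Lagrange top, which
describe the discrete elastic rods of \cite{BS}. Twist is allowed, whereas \cite{BGI} considers
twist-free curves.
\item Equation \eqref{eqn:boris} is also the Boris scheme for a charged particle in a magnetic field.
\end{enumerate}
\end{rem}

\subsection{Discrete Euler's elastica in terms of polynomials}
We now regard $x_n$ as a rational function of $(x_1,x_2,\alpha)$. The quadratic growth of its degree in
$x_1,x_2$ is well known; see Hamad, Hone, van der Kamp and Quispel \cite{HHKQ}. We also need to control
the degree in $\alpha$ and the size of the coefficients.

\begin{prop}\label{prop:poly}
We have $x_n=g_n/f_n$, where $f_n,g_n\in\mathbb Z[x_1,x_2,\alpha]$ have degree at most $2n^2$ and
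coefficients of absolute value at most $3^{n^2}$, and $f_n>0$ on $\R^3$. These polynomials can be
computed in time polynomial in $n$.
\end{prop}
\begin{proof}
Define $f_1=f_2=1$, $f_{n+1}f_{n-1}=f_n^2(1+x_n^2)$ and $g_n=x_nf_n$. Then $f_n>0$ on $\R^3$. Equations
\eqref{eqn:mcmillan} and \eqref{eqn:integral} give $x_{n+1}x_{n-1}(1+x_n^2)=x_n^2-I$, and therefore
\begin{equation}\label{eqn:bilinear}
f_{n+1}f_{n-1}=f_n^2+g_n^2,\quad g_{n+1}f_{n-1}+g_{n-1}f_{n+1}=\alpha f_ng_n,\quad
g_{n+1}g_{n-1}=g_n^2-If_n^2 .
\end{equation}
The first two equations are the case $(a_1,\dots,a_5)=(1,0,1,-\alpha,0)$ of the system in
\cite[Proposition 12]{HHKQ}. That proposition states that the iterates are polynomials in $g_1,g_2$ and
$f_1^{\pm1},f_2^{\pm1}$ over $\mathbb Z[a_1,\dots,a_5]$. Hence $f_n,g_n\in\mathbb Z[x_1,x_2,\alpha]$.

Let $x_1,x_2,\alpha$ be complex numbers of modulus at most $R\ge1$, so that $|I|\le4R^4$, and put
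$H_n=\max(|f_n|,|g_n|)$. By \eqref{eqn:bilinear},
\[
|f_{n+1}f_{n-1}|\le2H_n^2,\qquad |g_{n+1}g_{n-1}|\le5R^4H_n^2 .
\]
The sum of the two numbers $g_{n+1}f_{n-1}$ and $g_{n-1}f_{n+1}$ has modulus at most $RH_n^2$, and their
product has modulus at most $10R^4H_n^4$. So each has modulus at most $(R+\sqrt{10}R^2)H_n^2$, and we get
\[
H_{n+1}H_{n-1}\le5R^4H_n^2 .
\]
Since $1\le H_1,H_2\le R$, it follows that $H_j/H_{j-1}\le(5R^4)^{j-1}$ for $2\le j\le n$ wherever
$f_1\cdots f_n\neq0$. There, and by continuity on the whole polydisc,
$H_n\le(5R^4)^{n^2/2}\le3^{n^2}R^{2n^2}$. Cauchy's estimates give the bound on the degree as
$R\to\infty$, and the bound on the coefficients at $R=1$. Finally, $f_{n+1}$ and $g_{n+1}$ are obtained
from \eqref{eqn:bilinear} by exact divisions in which dividend, divisor and quotient all have polynomial
size.
\end{proof}

\section{Approximation of discrete curves}\label{sec:approx}
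Let $\zeta=(\zeta_0,\dots,\zeta_{N-1})$ be arbitrary points, not necessarily equally spaced. The fairing
problem of \cite{GKS} is to minimize $\norm{\gamma-\zeta}$ over the discrete elasticae $\gamma$. We first
solve it exactly, and then construct the fast algorithms.

\subsection{Exact fairing}
We can treat piecewise elasticae at the same time. Consider the discrete planar curves whose sequence
$x_1,\dots,x_{N-2}$ can be cut into at most $m$ consecutive blocks, each of which satisfies
\eqref{eqn:mcmillan} at its interior indices with its own $\alpha$. Geometrically, neighbouring elastica
pieces share one edge. Let $\cE^{(m)}$ consist of these curves and the constant sequences, so that
$\cE^{(1)}=\cE$.

We use the following theorem of Collins \cite{Collins}; see also \cite[Chapter 11]{BPR}. Given finitely
many integer polynomials in a fixed number $k$ of variables, one can compute a partition of $\R^k$ into
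cells on which they have constant signs, together with these signs and a real algebraic point in each
cell. One also obtains a partition of the first axis into algebraic points and open intervals, and every
cell projects onto one of these. The running time is polynomial in the number, the degrees and the bit
sizes of the polynomials.

\begin{thm}\label{thm:exact}
Fix $m\ge1$. Given $\zeta_0,\dots,\zeta_{N-1}\in\mathbb Q^2$, one can compute the real algebraic number
\[
t^*=\inf_{\gamma\in\cE^{(m)}}\norm{\gamma-\zeta}^2,
\]
decide whether it is attained, and if so compute the parameters of a minimizer as real algebraic numbers,
in a number of bit operations polynomial in $N$ and the bit size of $\zeta$. In either case, for rational
$\tau>0$, a curve with $\norm{\gamma-\zeta}^2<t^*+\tau$ can be found in time polynomial also in the bit
size of $\tau$.
\end{thm}
\begin{proof}
There are $O(N^{m-1})$ ways to cut the indices into blocks, and real algebraic numbers can be compared in
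polynomial time. So we may fix the blocks. As parameters $p$ we take $\gamma_0\in\CC$,
$c=\gamma_1-\gamma_0\in\CC$, and for each block its first two entries and its $\alpha$, omitting those
which a short block does not use. These are at most $3m+4$ unconstrained real numbers. By Proposition
\ref{prop:poly}, applied to each block, $x_j=\tilde g_j(p)/\tilde f_j(p)$ with integer polynomials of
degree $O(N^2)$, coefficients of $O(N^2)$ bits, and $\tilde f_j>0$. From \eqref{eqn:frenet},
\[
\gamma_n=\gamma_0+c\sum_{l=0}^{n-1}\prod_{j=1}^{l}\frac{\tilde f_j+i\tilde g_j}{\tilde f_j-i\tilde g_j}.
\]
The polynomial $Q=\prod_{j=1}^{N-2}(\tilde f_j-i\tilde g_j)$ has no real zero. Both $Q$ and $Q\gamma_n$
are polynomials in $p$ over $\mathbb Z[i]$ of degree $O(N^3)$. Their coefficients have $O(N^3)$ bits,
because the sum of the moduli of the coefficients is submultiplicative. Since the number of variables is
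fixed, the real polynomial
\[
P(t,p)=\sum_{n=0}^{N-1}|Q\gamma_n-Q\zeta_n|^2-Nt\,|Q|^2
\]
can be expanded, and its denominators cleared, in polynomial time. It vanishes exactly when
$t=\norm{\gamma-\zeta}^2$.

Apply Collins' theorem to $P$, with $t$ as the first coordinate. The set of values of the objective is
the union of the projections of the cells on which $P=0$. The left end of the leftmost such projection
is $t^*$. It is attained exactly when this projection is a point, and then the algebraic point of a
corresponding cell gives a minimizer. For the last statement, compute a rational
$t_0\in(t^*,t^*+\tau)$, apply Collins' theorem to $P$ and $t-t_0$, and take a cell with $P=0$ and
$t<t_0$.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item Integrability enters through Proposition \ref{prop:poly}. For a general rational recurrence the
degrees grow exponentially, and the argument gives no polynomial bound. The exponent in Theorem
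\ref{thm:exact} is nevertheless large, which motivates the following subsections.
\item The minimizer sought in \cite{GKS} need not exist. Solve \eqref{eqn:mcmillan} backwards from
$x_{N-2}=0$ and $x_{N-3}=\alpha^{4-N}$. As $\alpha\to\infty$, induction gives $x_n\sim\alpha^{1-n}$ for
$1\le n\le N-3$. Thus a curve $\zeta$ with $(x_n)=(1,0,\dots,0)$ is a limit of elasticae. It is not an
elastica, since $x_2=x_3=0$ forces $x_1=0$. In particular, no algorithm can always return an elastica
whose error is at most a finite multiple of the infimum over all of $\cE$.
\end{enumerate}
\end{rem}

\subsection{General segment and its linear model}
From now on the data lie in $\R^2$ or $\R^3$. We fix $M\ge1$ and compare our curves with
\[
d_M(\zeta)=\inf_{\gamma\in\cE_M}\norm{\gamma-\zeta}.
\]
The curves that we return are exact discrete elasticae, but they are not required to lie in $\cE_M$. We
count arithmetic operations on real numbers, comparisons, and extractions of real roots of univariate
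polynomials of bounded degree.

We translate the data so that $\bar\zeta=0$, and translate the result back at the end. The best translate
of a curve has the same centroid as $\zeta$, so only curves that satisfy \eqref{eqn:class} matter in
$d_M(\zeta)$.

Call a sequence $\eta$ \emph{tame} if $|\eta_n|\le\frac12$ and $|D\eta_n|\le2$ for all $n$. We replace
$\zeta$ by a tame sequence using two passes of a rate limiter, a standard device in control engineering.
Let $\zeta_n'$ be the point nearest to $\zeta_n$ in the ball $|a|\le\frac12$. A \emph{step towards}
$\zeta_n'$ moves a point straight towards $\zeta'_n$ by the distance $2\delta$, stopping earlier if it
arrives. Starting at the origin, take one step towards each of $\zeta'_{N-1},\dots,\zeta'_0$ (backward
pass), and then one step towards each of $\zeta'_0,\dots,\zeta'_{N-1}$ (forward pass). Let $\eta_n$ be
the position after the forward step towards $\zeta'_n$. This sequence is tame, and we call it the
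\emph{filtered data}.

\begin{prop}\label{prop:filter}
Let $\gamma$ satisfy \eqref{eqn:class}, and put $d=\norm{\gamma-\zeta}$. Then the filtered data satisfy
\[
\norm{\eta-\gamma}\le7d,\qquad \max_n|\eta_n-\gamma_n|^3\le56d^2 .
\]
\end{prop}
\begin{proof}
Put $d_n=|\zeta_n'-\gamma_n|$. Since $|\gamma_n|\le\frac12$, we have $d_n\le|\zeta_n-\gamma_n|$. After a
step towards $\zeta'_n$, let $e$ be the current position minus $\gamma_n$. Let $e^-$ be the value of $e$
after the previous step, initially $-\gamma_{N-1}$. Then $e-e^-$ differs from the step by at most
$\delta$. We claim that
\begin{equation}\label{eqn:step}
|e|(|e|-|e^-|)\le\langle e,e-e^-\rangle\le\delta(4d_n-|e|).
\end{equation}
The first inequality is the Cauchy--Schwarz inequality. If the step arrives at $\zeta_n'$, then $|e|=d_n$
and $|e-e^-|\le3\delta$, which gives the second. Otherwise the step is $2\delta u$ with $|u|=1$, and
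$e=-lu+(\zeta_n'-\gamma_n)$, where the remaining distance $l$ is at least $|e|-d_n$. Hence
$\langle e,u\rangle\le2d_n-|e|$ and $\langle e,e-e^-\rangle\le2\delta(2d_n-|e|)+\delta|e|$, as claimed.
By the convexity of $t^3$ for $t\ge0$, equation \eqref{eqn:step} implies
\begin{equation}\label{eqn:cube}
|e|^3-|e^-|^3\le3\delta|e|(4d_n-|e|)\le12\delta d_n^2 .
\end{equation}

Let $\mu\le\frac12$ be the least value of $|e|$ in the backward pass, including the initial value. If
$\mu>0$, equation \eqref{eqn:step} gives $|e|-|e^-|\le\delta(4d_n/\mu-1)$. Summing over the $N$ steps we
get $-\frac12\le4d/\mu-1$. So in all cases $\mu\le8d$, and $\mu^3\le32d^2$. By \eqref{eqn:cube}, we have
$|e|^3\le44d^2$ at the end of the backward pass, and $|e|^3\le56d^2$ throughout the forward pass. Summing
the first inequality of \eqref{eqn:cube} over the forward pass gives
\[
-44d^2\le12d\norm{\eta-\gamma}-3\norm{\eta-\gamma}^2,
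\]
and hence $\norm{\eta-\gamma}\le7d$.
\end{proof}

We parametrize the elasticae relative to a tame sequence $\eta$. Let
\[
p=(y,v,B),\qquad |p|^2=M^2|y|^2+|v|^2+M^{-2}|B|^2,\qquad B_n=B(\eta_n),
\]
where $y$ and $v$ are vectors. The number of parameters is $k=7$ in the plane and $k=12$ in space. Define
the sequences $\gamma=\gamma(p)$ and $\sigma=\sigma(p)$ by
\begin{align}
\gamma_{1/2}&=\eta_{1/2}+y,& D\gamma_0&=v+B_0y,& D^2\gamma_n&=B(\gamma_n)D_c\gamma_n,\label{eqn:gamma}\\
\sigma_{1/2}&=\eta_{1/2}+y,& D\sigma_0&=v,& D^2\sigma_n&=B_nD_c\eta_n.\label{eqn:sigma}
\end{align}
Every discrete elastica is of the form $\gamma(p)$, while $\sigma(p)$ is an \emph{affine} function of
$p$. The next proposition shows that the two sequences are at comparable distances from $\eta$. The term
$B_0y$ in \eqref{eqn:gamma} cancels a boundary term which the norm $\norm{\cdot}$ does not control
uniformly in $N$.

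\begin{prop}\label{prop:compare}
Let $\eta$ be tame, let $s$ be the speed of $\gamma(p)$, and put $\Gamma=(2+s)|B|$. Then
\begin{align}
\norm{\eta-\sigma(p)}&\le(1+2\Gamma)\,\norm{\eta-\gamma(p)},\label{eqn:forward}\\
\norm{\eta-\gamma(p)}&\le\big(1+4\Gamma\exp\sqrt{2\Gamma}\,\big)\norm{\eta-\sigma(p)}.\label{eqn:backward}
\end{align}
\end{prop}
\begin{proof}
If $B=0$ then $\sigma=\gamma$, so assume $\Gamma>0$. By \eqref{eqn:Bbound}, $|B_n|\le\Gamma$. Put
\[
e=\eta-\gamma,\qquad r=\eta-\sigma,\qquad w=\sigma-\gamma=e-r,\qquad z_n=Dw_n-B_ne_{n+1/2}.
\]
The initial conditions give $w_{1/2}=0$, $e_{1/2}=r_{1/2}=-y$ and $z_0=0$. Thus
\begin{equation}\label{eqn:w}
w_1=-w_0=\tfrac\delta2B_0e_{1/2},\qquad w_{n+1}-w_n=\delta(B_ne_{n+1/2}+z_n).
\end{equation}
We have $D^2w_n=B_nD_ce_n+\dot B(e_n)D_c\gamma_n$ and $\delta D_ce_n=e_{n+1/2}-e_{n-1/2}$. Therefore
\[
z_n-z_{n-1}=\delta\big(\dot B(e_n)D_c\gamma_n-\dot B(D\eta_{n-1})e_{n-1/2}\big),
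\]
and since $|D_c\gamma_n|\le s$ and $|D\eta_n|\le2$,
\begin{equation}\label{eqn:z}
|z_n|\le\Gamma\delta\sum_{j=0}^n|e_j| .
\end{equation}
Summing \eqref{eqn:w} now gives $|w_n|\le2\Gamma\norm e$ for all $n$, which proves \eqref{eqn:forward}.

For the second inequality, substitute $e=w+r$ in \eqref{eqn:w}:
\begin{equation}\label{eqn:wcayley}
\big(\Id-\tfrac\delta2B_n\big)w_{n+1}=\big(\Id+\tfrac\delta2B_n\big)w_n+\delta(B_nr_{n+1/2}+z_n).
\end{equation}
As $B_n$ is skew-symmetric, $(\Id-\frac\delta2B_n)^{-1}$ has norm at most $1$, and its product with
$\Id+\frac\delta2B_n$ is orthogonal. Hence
\begin{equation}\label{eqn:wstep}
|w_{n+1}|\le|w_n|+\delta(\Gamma|r_{n+1/2}|+|z_n|).
\end{equation}
We sum this inequality, starting from $|w_0|=|w_1|\le\delta\Gamma|r_{1/2}|$, and use \eqref{eqn:z} with
$|e_j|\le|w_j|+|r_j|$. The result is
\begin{equation}\label{eqn:gronwall}
|w_n|\le2\Gamma\norm r+\Gamma\delta^2\sum_{j<n}(n-j)|w_j| .
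\end{equation}
Let $\omega=\sqrt{2\Gamma}$ and $Y=\max_n\exp(-\omega n\delta)|w_n|$. Since
\[
\Gamma\delta^2\sum_{l\ge1}l\exp(-\omega l\delta)=\frac{\Gamma\delta^2}{4\sinh^2(\omega\delta/2)}\le\frac12,
\]
equation \eqref{eqn:gronwall} gives $Y\le2\Gamma\norm r+Y/2$. Thus $|w_n|\le4\Gamma\exp(\omega)\norm r$,
which proves \eqref{eqn:backward}.
\end{proof}

In particular, let $\eta$ be the filtered data, and let $\gamma(p)$ satisfy \eqref{eqn:class}. Then
$\Gamma\le3M$, and Propositions \ref{prop:filter} and \ref{prop:compare} give
\begin{equation}\label{eqn:competitor}
\norm{\eta-\sigma(p)}\le49M\,\norm{\gamma(p)-\zeta}.
\end{equation}

\subsection{Initial parameters}
The initial guess is obtained by fitting the linear model.

\medskip
\noindent{\bf Pseudo code:}
\begin{itemize}
\item (filter) Compute the filtered data $\eta$.
\item (least squares) Compute $\hat p=\argmin_{|p|\le2}\norm{\eta-\sigma(p)}^2$. If the minimizer is not
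unique, take the one of least norm.
\item (reconstruction) Compute $\hat\gamma=\gamma(\hat p)$ by \eqref{eqn:cayley}.
\end{itemize}

\begin{thm}\label{thm:guess}
The above procedure takes $O(N)$ operations. For every $N\ge5$ and every $\zeta$ in $\R^2$ or $\R^3$, the
discrete elastica $\hat\gamma$ satisfies
\[
\norm{\hat\gamma-\zeta}\le C_M\,d_M(\zeta),\qquad C_M=2020\,M^2\exp(5\sqrt M).
\]
In particular, $\hat\gamma=\zeta$ whenever $\zeta\in\cE_M$.
\end{thm}
\begin{proof}
The coefficients of the affine map $\sigma$, and then those of the quadratic function
$\norm{\eta-\sigma(p)}^2$, are computed from \eqref{eqn:sigma} in $O(N)$ operations. Its minimization
over a ball in $\R^k$ needs one diagonalization of a $k\times k$ matrix and one polynomial equation of
degree at most $2k$ for the Lagrange multiplier. The other two steps take $O(N)$ operations.

If $|p|\le2$, then $|B|\le2M$ and $|B||y|\le(4-|v|^2)/2$. The speed of $\gamma(p)$ is therefore at most
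\[
|v|+\tfrac{\sqrt5}4(4-|v|^2)\le\sqrt5+\tfrac1{\sqrt5}<3,
\]
and $\Gamma\le10M$. Now let $\gamma=\gamma(p)$ be any curve that satisfies \eqref{eqn:class}, and put
$d=\norm{\gamma-\zeta}$. We distinguish two cases.

(i) Suppose that $\max_n|\eta_n-\gamma_n|\le1/(2M)$. Then $M|y|\le\frac12$ and
$|v|=|D\gamma_0-B_0y|\le1+\sqrt5/4$, so $|p|<2$. By the minimality of $\hat p$ and
\eqref{eqn:competitor}, we have $\norm{\eta-\sigma(\hat p)}\le49Md$. Equation \eqref{eqn:backward} and
$\norm{\eta-\zeta}\le8d$ give
\[
\norm{\hat\gamma-\zeta}\le41M\exp(5\sqrt M)\cdot49Md+8d\le C_Md .
\]

(ii) Otherwise Proposition \ref{prop:filter} gives $56d^2>(2M)^{-3}$, so $22M^{3/2}d>1$. We have
$|\hat\gamma_n|\le\frac12+2+3$ and $|\gamma_n|\le\frac12$. Hence
$\norm{\hat\gamma-\zeta}\le6+d\le133M^{3/2}d\le C_Md$.

Taking the infimum over $\gamma$ completes the proof.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
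\item The initial guess of \cite{GKS} neglects terms of order $h^2$, separates the $\mathrm{dn}$ and
$\mathrm{cn}$ cases, and needs a count of monotone arcs. Its first step, the regression of $\kappa_n$ on
the coordinates, is also unstable in the norm $\norm{\cdot}$. Indeed, take an elastica whose interior
vertices are not collinear, and rotate its first edge about $\gamma_1$ so that $K_1\to\pi$. The data stay
within $2h/\sqrt N$ of the elastica. In the regression only $\kappa_1$ changes, and it tends to infinity,
so the fitted coefficients are unbounded.
\item Fitting the integrated form of a differential equation which is linear in its parameters goes back
to Himmelblau, Jones and Bischoff \cite{HJB}. Dattner and Klaassen \cite{DK} proved
$\sqrt N$-consistency of such estimators under an identifiability condition. Theorem \ref{thm:guess}
needs neither a noise model nor identifiability, which fails for straight segments. We have not tried to
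optimize $C_M$.
\end{enumerate}
\end{rem}

\subsection{Fairing process}
By \eqref{eqn:competitor}, all good curves of $\cE_M$ have their parameters in an explicit ellipsoid. The
ellipsoid may be extremely elongated. After it is mapped to the unit ball, however, the dependence of the
curve on its parameters is uniformly analytic.

\begin{prop}\label{prop:analytic}
For $R\ge1$ there are $c\in(0,1]$ and $C>0$, depending only on $M$ and $R$, with the following property.
Let $\eta$ be tame and $\rho>0$, and suppose that the ellipsoid
\begin{equation}\label{eqn:ellipsoid}
X=\big\{p\ :\ R^{-2}|p|^2+\rho^{-2}\norm{\eta-\sigma(p)}^2\le2\big\}
\end{equation}
is not empty. Write $X=\{p_0+Lu:u\in\R^k,\ |u|\le1\}$ with $L$ linear. Then
$G(u)=\gamma(p_0+Lu)-\eta$ extends holomorphically to the $c$-neighbourhood in $\CC^k$ of the real unit
ball, and $\norm{G(u)}\le C\rho$ there.
\end{prop}
\begin{proof}
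All constants in this proof depend only on $M$ and $R$. For a real unit vector $u$, both $p_0+Lu$ and
$p_0-Lu$ lie in $X$. Hence
\[
|Lu|\le2R|u|,\qquad\norm{\sigma(p_0+Lu)-\sigma(p_0)}\le2\rho|u|
\]
for all real $u$, and also for complex $u$, since complexification preserves the norm of a linear map
between Euclidean spaces. Let $u\in\CC^k$ be within $c$ of a point $u'$ of the real unit ball, and put
$p=p_0+Lu$ and $p'=p_0+Lu'$. Then
\begin{equation}\label{eqn:nearby}
|p'|\le2R,\qquad|p-p'|\le2Rc,\qquad\norm{\eta-\sigma(p)}\le4\rho .
\end{equation}

We first show that $\gamma(p)$ is defined and has bounded speed. In terms of
$S_n=(\gamma_n,D\gamma_{n-1})$, equation \eqref{eqn:cayley} reads $S_{n+1}=S_n+\delta\Phi(S_n,B)$, where
\[
\Phi(a,v,B)=(v+\delta\varphi,\varphi),\qquad\varphi=\big(\Id-\tfrac\delta2B(a)\big)^{-1}B(a)v .
\]
For real parameters of norm at most $2R$ the speed is constant and bounded, so $(S_n,B)$ stays in a fixed
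real ball. Choose $c_1>0$ so that, on the complex $c_1$-neighbourhood of this ball, $B(a)$ is within
distance $1$ of a real skew-symmetric matrix. There the inverse in $\varphi$ exists and has norm at most
$2$, so $\Phi$ is holomorphic and Lipschitz, uniformly in $\delta$. As long as the orbit of $p$ remains
in this neighbourhood, $\Delta_n=|S_n(p)-S_n(p')|$ satisfies
\[
\Delta_1\le C_1|p-p'|,\qquad\Delta_{n+1}\le(1+C_1\delta)\Delta_n+C_1\delta|p-p'|,
\]
and hence $\Delta_n\le2C_1\exp(C_1)|p-p'|$. If $c$ is small, induction on $n$ shows that the orbit never
leaves the neighbourhood. Thus $G$ is holomorphic, and $s=\max_n|D\gamma_n(p)|$ is bounded.

We now repeat the proof of \eqref{eqn:backward} with this $s$. It used skew-symmetry only to pass from
\eqref{eqn:wcayley} to \eqref{eqn:wstep}. For small $c$, the matrix $B_n$ differs from a real
skew-symmetric matrix by at most $1$ in norm. This adds at most $\delta|w_{n+1/2}|$ to the right-hand
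side of \eqref{eqn:wstep}, and so
\[
|w_{n+1}|\le\exp(2\delta)\big(|w_n|+\delta(\Gamma|r_{n+1/2}|+|z_n|)\big).
\]
Consequently \eqref{eqn:gronwall}, and with it \eqref{eqn:backward}, holds with $\exp(2)\Gamma$ in place
of $\Gamma$. Together with \eqref{eqn:nearby} this gives $\norm{G(u)}\le C\rho$.
\end{proof}

We also use the following case of a theorem of Renegar \cite[Theorem 1.1]{Renegar}. For a fixed number of
variables and of inequalities, the solvability of a system of real polynomial inequalities of degree at
most $q\ge2$ can be decided with $q^{O(1)}$ arithmetic operations and comparisons.

\begin{thm}\label{thm:scheme}
Fix $M\ge1$. Given $\zeta$ in $\R^2$ or $\R^3$ and $0<\varepsilon\le\frac12$, one can compute a discrete
elastica $\tilde\gamma$ with
\[
\norm{\tilde\gamma-\zeta}\le(1+\varepsilon)\,d_M(\zeta)
\]
in $O\big(N\log^{\beta}(1/\varepsilon)\big)$ operations. Here $\beta$ is an absolute constant, and the
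implied constant depends only on $M$.
\end{thm}
\begin{proof}
Compute $\eta$, $\hat\gamma$ and $\hat d=\norm{\hat\gamma-\zeta}$. If $\hat d=0$, return $\hat\gamma$.
Otherwise form the ellipsoid \eqref{eqn:ellipsoid} with $R=3M$ and $\rho=49M\hat d$. Suppose that
$\gamma(p)$ satisfies \eqref{eqn:class} and $\norm{\gamma(p)-\zeta}\le\hat d$. Then $|y|\le1$ and
$|v|\le1+\sqrt5M/2$, so $|p|\le R$. By \eqref{eqn:competitor}, $p\in X$. Hence either
$\hat d\le d_M(\zeta)$, or $X$ is not empty and
\[
\min_{|u|\le1}F(u)\le d_M(\zeta)<\hat d,\qquad F(u)=\norm{\eta+G(u)-\zeta}.
\]
If $X$ is empty, return $\hat\gamma$. Put $\tau=\varepsilon\hat d/(4C_M)$, so that
$4\tau\le\varepsilon d_M(\zeta)$ by Theorem \ref{thm:guess}. We produce a bounded number of candidates,
and return the best among them and $\hat\gamma$. It suffices that, in the second alternative, one
candidate has $F(u)\le\min_{|u'|\le1}F(u')+4\tau$. Note that $\rho/\tau$ and $\hat d/\tau$ are
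$O(1/\varepsilon)$.

Let $c,C$ be as in Proposition \ref{prop:analytic}. Cover the real unit ball by a bounded number of real
cubes with centres in the ball and circumradius $c/2$, and consider one of them. Let $G_q$ be the Taylor
polynomial of $G$ of degree $q$ at its centre. By Cauchy's estimates along complex lines, $G$ is
$(2C\rho/c)$-Lipschitz on the cube, and there
\[
\norm{G(u)-G_q(u)}\le C\rho\sum_{j>q}2^{-j}\le\tau
\]
for some $q=O(\log(1/\varepsilon))$. We obtain $G_q$ by running \eqref{eqn:gamma} and \eqref{eqn:cayley}
in power series in $k$ variables truncated at degree $q$. This is possible because the constant terms of
the matrices to be inverted are invertible. Computing $G_q$, and then the polynomial
\[
P(u)=\norm{\eta+G_q(u)-\zeta}^2
\]
of degree at most $2q$, takes $Nq^{O(1)}$ operations. On the cube, $|\sqrt P-F|\le\tau$.

By Renegar's theorem we can test in $q^{O(1)}$ operations whether $P(u)\le t^2$ has a solution in a given
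box. Discard the cube if it contains no solution for $t=\hat d+\tau$, since then $F>\hat d$ on it.
Otherwise, bisection in $t\in[0,\hat d+\tau]$ finds a solvable level $t\le\min\sqrt P+\tau$, where the
minimum is over the cube. Next halve the cube repeatedly, in each coordinate in turn, always keeping a
half that contains a solution, until the diameter is at most $c\tau/(2C\rho)$. Both bisections take
$O(\log(1/\varepsilon))$ tests. The centre $u$ of the last box satisfies
\[
F(u)\le t+2\tau\le\min_{\text{cube}}F+4\tau .
\]
Since $u$ is real, $\eta+G(u)$ is a discrete elastica. This is the candidate for the cube.
\end{proof}

\section{Application: keylines obtained by scanning}\label{sec:application}
\subsection{Measurement noise}
The keylines of pantiles in \cite{GKS} were scanned with an accuracy of $0.3$\,mm and resampled with
segments of $1$\,mm. Errors of this size can dominate the discrete curvature of the data. In the model of
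independent Gaussian errors, the algorithm of Theorem \ref{thm:scheme} averages them out at the best
possible rate. The proof uses the standard peeling argument for least squares \cite{vdG}.

\begin{cor}\label{cor:noise}
Let $\zeta=\gamma^\circ+\xi$, where $\gamma^\circ\in\cE_M$ and all coordinates of the $\xi_n$ are
independent centred Gaussian variables of variance $\nu^2>0$. Let $\tilde\gamma$ be the curve of Theorem
\ref{thm:scheme} with $\varepsilon=1/N$, computed in $O(N\log^\beta N)$ operations. Then
\[
\mathbb E\,\norm{\tilde\gamma-\gamma^\circ}^2\le C\,\frac{\nu^2}{N},
\]
where $C$ depends only on $M$. For every estimator, the supremum of the left-hand side over
$\gamma^\circ\in\cE_M$ is at least $2\nu^2/N$.
\end{cor}
\begin{proof}
We write $C$ for constants that depend only on $M$, and $(\cdot,\cdot)$ for the inner product of
$\norm{\cdot}$. We may assume that $\gamma^\circ$ has centroid $0$. The centred data are
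$\gamma^\circ+\xi'$, where $\xi'=\xi-\bar\xi$. Write $\tilde\gamma=\bar\xi+\gamma^\circ+e$. Theorem
\ref{thm:scheme} gives $\norm{e-\xi'}\le(1+1/N)\norm{\xi'}$, and so
\begin{equation}\label{eqn:basic}
\norm e^2\le2(\xi',e)+3\norm{\xi'}^2/N .
\end{equation}

By \eqref{eqn:nearby} and $|\hat p|\le2$, the first vertex, the speed and the field $B$ of the elastica
$\gamma^\circ+e$ are bounded in terms of $M$. The sequence $\gamma^\circ$ is tame and not random, and we
now use it in place of $\eta$ in \eqref{eqn:gamma} and \eqref{eqn:sigma}. Then $\gamma^\circ+e=\gamma(p)$
with $|p|\le R$, where $R\ge2$ depends only on $M$. By \eqref{eqn:forward},
$\norm{\gamma^\circ-\sigma(p)}\le C\norm e$. For $t>0$, let $G_t$ be the map of Proposition
\ref{prop:analytic} with $\rho=Ct$. Its ellipsoid is not empty, as it contains a parameter of
$\gamma^\circ$. The map $G_t$ is not random, and $\norm e\le t$ implies that $e=G_t(u)$ for some real $u$
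with $|u|\le1$.

On the unit ball, $G_t$ and its first derivatives have norm at most $Ct$, by Cauchy's estimates. For a
fixed sequence $g$, the variable $(\xi',g)$ is centred Gaussian with variance at most $\nu^2\norm g^2/N$.
Since $k\le12$, the Sobolev space $W^{1,14}$ of the unit ball embeds in $L^\infty$. Applying this to
$u\mapsto(\xi',G_t(u))$ and taking expectations, we get
\[
\mathbb E\,Z_t^{14}\le C\big(\nu t/\sqrt N\big)^{14},\qquad Z_t=\sup_{|u|\le1}|(\xi',G_t(u))| .
\]
If $\norm e^2\ge6\norm{\xi'}^2/N$ and $t/2<\norm e\le t$, then \eqref{eqn:basic} gives $Z_t\ge t^2/16$.
For $t=2^j\nu/\sqrt N$, Markov's inequality bounds the probability of this event by $C2^{-14j}$. Hence
\[
\mathbb E\norm e^2\le\frac{\nu^2}N+\frac{6\,\mathbb E\norm{\xi'}^2}{N}
+C\frac{\nu^2}N\sum_{j\ge1}4^j2^{-14j}.
\]
The upper bound follows, because $\mathbb E\norm{\xi'}^2\le3\nu^2$ and $\mathbb E|\bar\xi|^2\le3\nu^2/N$.

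For the lower bound, restrict $\gamma^\circ$ to the translates of one curve. The error of any estimator
is at least the error of its centroid. The problem thus contains the estimation of a Gaussian mean in
dimension at least $2$ from $N$ observations, whose minimax risk is at least $2\nu^2/N$.
\end{proof}

\subsection{Division of a keyline}
In \cite{GKS} each keyline is cut at an estimated inflection point before it is faired. Two of the 37
fitted curves came out close to circular arcs, and the authors suggest that the estimate of the cut is
responsible. Theorem \ref{thm:exact} with $m=2$ shows that such an estimate is not needed in principle:
for two pieces sharing an edge, the cut and both elasticae can be optimized together, globally and in
polynomial time. The condition used in \cite{GKS} that the curve start at a prescribed point is covered
as well, since it only fixes the parameter $\gamma_0$ in the proof. How the algorithms of this paper
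perform on measured keylines remains to be tested.

\end{document}
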